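\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\ls}{\lesssim}
\newcommand{\bt}{B^{s,\tau}_{p,q}(\rn)}
\newcommand{\bl}{B^{1/p,\tau}_{p,1}(\rn)}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{radiallemma}{Radial Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The Radial Lemma of Strauss in Besov-Type Spaces\\
via Nikol'skij's Inequality on a Line
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}.
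Primary 46E35, Secondary 42B35.
\endgraf {\it Key words and phrases}. Radial function, Radial Lemma,
Besov-type space, Morrey space, Nikol'skij inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.6cm}
\begin{center}
\begin{minipage}{12cm}{\small
\noindent{\bf Abstract}\quad
We give a short proof of the theorem of Sickel, Yang and Yuan on the continuity
and decay of radial elements of the Besov-type spaces $\bt$. It covers the whole
range of parameters, including $p<1$ and the limiting case $s=1/p$. Atomic
decompositions are replaced by Nikol'skij's inequality on a line through the origin.}
\end{minipage}
\end{center}

\section{Introduction}

In 1977 Strauss \cite{St} showed that, for a radial function, one square
integrable derivative is enough to control pointwise values.

\begin{radiallemma}
If $n\ge2$ and $f\in H^1(\rn)$ is radial, then $f$ has a representative which is
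continuous on $\rn\setminus\{0\}$ and satisfies
$|f(x)|\le C(n)\,|x|^{(1-n)/2}\,\|f\|_{H^1(\rn)}$ there.
\end{radiallemma}

Thus symmetry yields continuity away from the origin, a rate of decay at infinity,
and a bound for the singularity at the origin. Lions \cite{Li} obtained the same
conclusions in $W^1_p(\rn)$, with the exponent $(1-n)/p$. Sickel, Yang and Yuan
\cite{SYY} carried them over to spaces modelled on Morrey spaces.

\begin{definition}
For $1\le p\le u\le\infty$, the \emph{Morrey space} $\cm^u_p(\rn)$ is given by the norm
\[
\|f\|_{\cm^u_p(\rn)}:=\sup_{B\ \mathrm{ball}}|B|^{1/u-1/p}\,\|f\|_{L^p(B)} .
\]
For $m\in\N$, the \emph{Sobolev-Morrey space} $W^m\cm^u_p(\rn)$ is given by the norm
$\sum_{|\alpha|\le m}\|D^\alpha f\|_{\cm^u_p(\rn)}$.
\end{definition}

We start with the first order result \cite[Theorem 1.4]{SYY}. It follows from the
classical one-dimensional argument, which is the model for everything below.

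\begin{proposition}\label{model}
Let $n\ge2$ and $1\le p\le u\le\infty$. A radial $f\in W^1\cm^u_p(\rn)$ has a
representative which is continuous on $\rn\setminus\{0\}$ and satisfies
\[
|f(x)|\le C\,|x|^{\frac1p-\frac nu}\,\|f\|_{W^1\cm^u_p(\rn)},\qquad |x|\ge1,
\]
with $C$ independent of $f$ and $x$.
\end{proposition}

\begin{proof}
The case $p=\infty$ is trivial. For $p<\infty$, polar coordinates show that
$f(y)=g(|y|)$ and $|\nabla f(y)|=|g'(|y|)|$ almost everywhere, with $g$ locally
absolutely continuous on $(0,\infty)$. If $r\ge1$, then
\[
|g(r)|^p\ls\int_r^{r+1}\big(|g|^p+|g'|^p\big)\,dt
\ls r^{1-n}\int_{|y|<2r}\big(|f|^p+|\nabla f|^p\big)\,dy .
\]
The last integral is at most $C\,r^{n-np/u}\,\|f\|^p_{W^1\cm^u_p(\rn)}$.
\end{proof}

The main result of \cite{SYY}, Theorems 3.1 and 4.1 there, is the extension of the
Radial Lemma to the Besov-type spaces $\bt$, for all $0<p<\infty$ and down to the
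limiting smoothness $s=1/p$. Its proof follows the method introduced by Sickel and
Skrzypczak \cite{SS} for $\tau=0$. One establishes an atomic decomposition for
general sequences of coverings, specializes it to a covering of spherical shells by
balls, and counts how many of these balls meet a dyadic cube. We know of no other
proof of the full result.

Our aim is to prove these two theorems without atoms, coverings or embedding
theorems. We apply the argument of Proposition \ref{model} to each
Littlewood--Paley block of $f$, with Nikol'skij's inequality on a line in place of
the one-dimensional Sobolev inequality. The part of the line close to $x$ produces
exactly the expression which defines the quasi-norm of $\bl$. The rest of the line
produces a geometric series. In this summation there is no need to distinguish
between different values of $p$ or $\tau$.

For $\tau=0$ there are several related arguments. Cho and Ozawa \cite{CO} gave a
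direct Fourier analytic proof for $p=2$, including the case $s=1/2$. De N\'apoli and
Drelichman treated Bessel potential spaces with $1<p<\infty$ and $s>1/p$ by
estimating convolutions of radial functions with characteristic functions of balls
\cite{DD2}. In \cite{DD1} they derived radial Nikol'skij inequalities for $p>1$ from
weighted estimates for Riesz potentials, and applied them blockwise to radial Besov
spaces. Sickel, Skrzypczak and Vyb\'{\i}ral \cite{SSV} studied radial functions
through their restrictions to a line, which they described by atoms. So neither the
blockwise approach nor the restriction to a line is new. What we add is their
combination in the local estimate \eqref{radial}, which holds for every
$0<p<\infty$ and fits the Morrey-type condition.

Section \ref{spaces} contains the definitions and two lemmas on the blocks.
Continuity is proved in Section \ref{smooth}. The pointwise bounds are read off in
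Section \ref{decay}, which closes with the case of Sobolev-Morrey spaces. References
to statements in \cite{SYY} follow the numbering of the arXiv version.

\subsection*{Notation}

We write $\N_0:=\N\cup\{0\}$ and $k_+:=\max\{k,0\}$. The dyadic cubes are
$Q_{k,m}:=2^{-k}([0,1)^n+m)$, where $k\in\Z$ and $m\in\Z^n$, and $B(0,r)$ is the open
ball of radius $r$ about the origin. The Fourier transform is
$\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$, and the \emph{spectrum} of $f$ is
$\supp\widehat f$. By $A\ls B$ we mean $A\le CB$, where $C$ depends only on the
dimension, the parameters of the spaces and fixed auxiliary functions.

\section{Besov-type spaces}\label{spaces}

\subsection{The definition and a choice of kernels}

Take $\Phi,\varphi\in\cs(\rn)$ such that $\widehat\Phi$ is supported in
$\{|\xi|\le2\}$ and has no zeros in $\{|\xi|\le5/3\}$, while $\widehat\varphi$ is
supported in $\{1/2\le|\xi|\le2\}$ and has no zeros in $\{3/5\le|\xi|\le5/3\}$. Put
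$\varphi_0:=\Phi$ and $\varphi_j:=2^{jn}\varphi(2^j\cdot)$ for $j\in\N$. The
\emph{blocks} of $f\in\cs'(\rn)$ are
\[
f_j:=\varphi_j*f,\qquad j\in\N_0 .
\]
Each $f_j$ is smooth, its derivatives grow at most polynomially, and its spectrum
lies in $\{|\xi|\le2^{j+1}\}$.

\begin{definition}\label{def}
Let $s\in\R$, $0\le\tau<\infty$, $0<p<\infty$ and $0<q\le\infty$. A distribution
$f\in\cs'(\rn)$ belongs to the \emph{Besov-type space} $\bt$ if
\[
\|f\|_{\bt}:=\sup_{k\in\Z,\ m\in\Z^n}2^{kn\tau}
\bigg(\sum_{j\ge k_+}2^{jsq}\,\|f_j\|_{L^p(Q_{k,m})}^q\bigg)^{1/q}<\infty ,
\]
with a supremum over $j$ when $q=\infty$.
\end{definition}

Different pairs $(\Phi,\varphi)$ give equivalent quasi-norms
\cite[Chapter 2]{YSY}. This is the only fact about $\bt$ that we quote. We choose
$\widehat\Phi(\xi):=\theta(|\xi|)$, where $\theta$ is smooth, equals $1$ on $[0,1]$,
decreases strictly on $[1,2]$ and vanishes on $[2,\infty)$, and we let
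$\widehat\varphi(\xi):=\widehat\Phi(\xi)-\widehat\Phi(2\xi)$. Then all $\varphi_j$ are
radial, $\Phi(0)>0$, and $f=\sum_{j\ge0}f_j$ in $\cs'(\rn)$.

The smoothness assumption of the Radial Lemma will be
\begin{equation}\label{range}
s>1/p,\quad 0<q\le\infty\qquad\text{or}\qquad s=1/p,\quad 0<q\le1 .
\end{equation}
Under this assumption
\begin{equation}\label{mono}
\|f\|_{\bl}\ls\|f\|_{\bt},
\end{equation}
because $\sum_{j\ge0}2^{j(1/p-s)}<\infty$ in the first case and
$\ell^q\subset\ell^1$ in the second.

\subsection{Radial subspaces}

A distribution is \emph{radial} if it is invariant under all rotations about the
origin, and $R\bt$ is the set of radial elements of $\bt$. If $n\ge2$ and $f$ is
radial, then every $f_j(x)$ depends only on $|x|$, since $\varphi_j$ is radial.

\subsection{Pointwise estimates of the blocks}

The first lemma is a classical local form of Nikol'skij's inequality; compare
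\cite[Section 1.3]{Tr} and \cite[(2.11)]{FJ}. We include the standard proof.

\begin{lemma}\label{nik}
Let $0<p<\infty$, $f\in\cs'(\rn)$ and $j\in\N_0$. For all $x\in\rn$, all $r\in\R$ and
all unit vectors $\omega\in\rn$,
\begin{align}
|f_j(x)|^p&\ls2^{jn}\int_{\rn}\frac{|f_j(y)|^p}{(1+2^j|y-x|)^{n+1}}\,dy,\label{space}\\
|f_j(r\omega)|^p&\ls2^{j}\int_{\R}\frac{|f_j(t\omega)|^p}{(1+2^j|t-r|)^{n+1}}\,dt.\label{line}
\end{align}
\end{lemma}

\begin{proof}
Let $d\in\{1,n\}$. If $h\in\cs(\R^d)$ has spectrum in $\{|\xi|\le4\}$, then
\begin{equation}\label{classical}
\|h\|_\infty\ls\|h\|_p .
\end{equation}
Indeed, $h=K*h$ for a fixed $K\in\cs(\R^d)$. For $p\ge1$ apply H\"older's
inequality. For $p<1$ note that
$\|h\|_\infty\le\|K\|_\infty\|h\|_\infty^{1-p}\|h\|_p^p$ and divide by
$\|h\|_\infty^{1-p}$.

The function $G(y):=\Phi(y)f_j(x+2^{-j}y)$ belongs to $\cs(\rn)$ and has spectrum in
$\{|\xi|\le4\}$. Since $G(0)=\Phi(0)f_j(x)$ and $|\Phi(y)|^p\ls(1+|y|)^{-n-1}$,
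inequality \eqref{classical} for $h=G$ gives \eqref{space}. For \eqref{line} take
$x=r\omega$ and apply \eqref{classical} to
\[
h(t):=G(t\omega)=(2\pi)^{-n}\int_{|\xi|\le4}\widehat G(\xi)\,e^{it\,\omega\cdot\xi}\,d\xi ,
\]
which is a Schwartz function on $\R$ with spectrum in $[-4,4]$.
\end{proof}

\begin{lemma}\label{blocks}
Let $n\ge2$, $0<p<\infty$ and $j\in\N_0$.

{\rm(i)} For all $s,\tau,q$ as in Definition \ref{def} and all $f\in\bt$,
\begin{equation}\label{sup}
\|f_j\|_\infty\ls2^{-j(s+n\tau-n/p)}\,\|f\|_{\bt}.
\end{equation}

{\rm(ii)} If $f\in\cs'(\rn)$ is radial and $|x|=r>0$, then
\begin{equation}\label{radial}
|f_j(x)|\ls r^{\frac{1-n}p}\,2^{\frac jp}\,\|f_j\|_{L^p(B(0,2r))}
+(2^jr)^{-\frac np}\,\|f_j\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
(i) Definition \ref{def} with $k=j$ gives
$\|f_j\|_{L^p(Q_{j,m})}\le2^{-j(s+n\tau)}\|f\|_{\bt}$ for every $m$. Split the
integral in \eqref{space} over these cubes, and use that
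$\sum_m\sup_{y\in Q_{j,m}}(1+2^j|y-x|)^{-n-1}\ls1$.

(ii) Write $x=r\omega$ and split the integral in \eqref{line} at $|t-r|=r/2$. Where
$|t-r|\le r/2$ we have $1\le(2t/r)^{n-1}$. As $f_j$ is radial, this part contributes
at most a constant times
\[
2^j\,r^{1-n}\int_0^{2r}|f_j(t\omega)|^p\,t^{n-1}\,dt
=c_n\,2^j\,r^{1-n}\,\|f_j\|^p_{L^p(B(0,2r))}.
\]
The other part contributes at most a constant times
\[
\|f_j\|_\infty^p\int_{|v|>2^{j-1}r}\frac{dv}{(1+|v|)^{n+1}}
\ls(2^jr)^{-n}\,\|f_j\|_\infty^p .
\]
Taking $p$-th roots gives \eqref{radial}.
\end{proof}

\section{Continuity of radial functions away from the origin}\label{smooth}

From now on we use the abbreviations
\[
\beta:=\frac{n-1}p-n\tau,\qquad
A_k:=\{x\in\rn:\ 2^{-k-2}\le|x|\le2^{-k-1}\},\quad k\in\Z .
\]
The next theorem is \cite[Theorem 3.1]{SYY}, together with an estimate which will
also give the decay.

\begin{theorem}\label{cont}
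Let $n\ge2$, $0<p<\infty$ and $0\le\tau<\infty$, and assume \eqref{range}. Every
$f\in R\bt$ coincides on $\rn\setminus\{0\}$ with a continuous function, namely
$\widetilde f(x):=\sum_{j\ge0}f_j(x)$. Moreover, for all $k\in\Z$,
\begin{equation}\label{main}
\sum_{j\ge0}\,\sup_{A_k}|f_j|\ls
\bigg(2^{k\beta}+\sum_{0\le j<k}2^{j\beta}\bigg)\|f\|_{\bt}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{mono} we may assume that $s=1/p$, $q=1$ and $\|f\|_{\bl}=1$. Then
\eqref{sup} reads $\|f_j\|_\infty\ls2^{j\beta}$, which takes care of the terms with
$0\le j<k$.

For $x\in A_k$ we have $B(0,2|x|)\subset B(0,2^{-k})$. The cube $Q_{k,0}$ contains one
of the $2^n$ orthants of the latter ball, and $f_j$ is radial, so
$\|f_j\|^p_{L^p(B(0,2|x|))}\le2^n\|f_j\|^p_{L^p(Q_{k,0})}$. Hence \eqref{radial} gives
\[
\sum_{j\ge k_+}\sup_{A_k}|f_j|
\ls2^{k\frac{n-1}p}\sum_{j\ge k_+}2^{\frac jp}\|f_j\|_{L^p(Q_{k,0})}
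+2^{k\beta}\sum_{j\ge k}2^{-(j-k)(\frac np-\beta)}
\ls2^{k\beta}.
\]
Here the first sum on the right is at most $2^{-kn\tau}$ by Definition \ref{def}, and
the second is a convergent geometric series because $n/p-\beta=1/p+n\tau>0$. This
proves \eqref{main}.

By \eqref{main}, the series $\sum_jf_j$ converges uniformly on every $A_k$, and hence
on every compact subset of $\rn\setminus\{0\}$. Its sum $\widetilde f$ is therefore
continuous on $\rn\setminus\{0\}$. Since the series also converges to $f$ in
$\cs'(\rn)$, we have $f=\widetilde f$ as distributions on $\rn\setminus\{0\}$.
\end{proof}

\begin{remark}
If $f$ is locally integrable, then $f=\widetilde f$ almost everywhere, so
$\widetilde f$ is a representative of $f$ in the usual sense. This is automatic when
$\beta<n$, in particular when $p>(n-1)/n$. Indeed, \eqref{main} then shows that
$\sum_j|f_j|$ is locally integrable on $\rn$, and dominated convergence applies.

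In general the word ``representative'' in \cite[Theorem 3.1]{SYY} has to refer to
$\rn\setminus\{0\}$, because for $\beta>n$ the Dirac distribution belongs to $R\bl$.
Its blocks are the $\varphi_j$, and
\[
2^{kn\tau}\sum_{j\ge k_+}2^{j/p}\|\varphi_j\|_p
\ls2^{kn\tau}\sum_{j\ge k_+}2^{j(n-\frac{n-1}p)}\ls2^{k_+(n-\beta)}\le1 .
\]
For $\tau=0$ this phenomenon is discussed in \cite{SSV}.
\end{remark}

\section{Decay at infinity and growth at the origin}\label{decay}

We now write $f(x)$ for the value $\sum_jf_j(x)$ of the continuous representative.
The following theorem contains \cite[Theorem 4.1]{SYY}.

\begin{theorem}\label{bounds}
Let $n\ge2$, $0<p<\infty$ and $0\le\tau<\infty$. In each statement below, $C$ is
independent of $f$ and $x$.

{\rm(i)} If $s+n(\tau-1/p)>0$ and $0<q\le\infty$, then every $f\in\bt$ is continuous
on $\rn$ and
\[
|f(x)|\le C\,\|f\|_{\bt},\qquad x\in\rn .
\]

{\rm(ii)} If $\tau\le\frac{n-1}{np}$ and \eqref{range} holds, then every $f\in R\bt$
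satisfies
\[
|f(x)|\le C\,|x|^{\frac{1-n}p+n\tau}\,\|f\|_{\bt},\qquad|x|\ge1 .
\]

{\rm(iii)} Under the assumptions of {\rm(ii)}, for $0<|x|<1$,
\[
|f(x)|\le C\,\|f\|_{\bt}
\begin{cases}
|x|^{\frac{1-n}p+n\tau}&\text{if }\tau<\frac{n-1}{np},\\[1mm]
1-\log_2|x|&\text{if }\tau=\frac{n-1}{np}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Part (i) follows by summing \eqref{sup} over $j$. For the other two parts choose $k$
with $x\in A_k$ and apply \eqref{main}, noting that $2^{k\beta}\ls|x|^{-\beta}$. If
$|x|\ge1$, then $k<0$ and the sum over $0\le j<k$ is empty, which gives (ii). Let
$|x|<1$. For $\beta>0$ that sum is $\ls2^{k\beta}$, and for $\beta=0$ it equals
$k_+\le-\log_2|x|$. This gives (iii).
\end{proof}

\begin{remark}
(i) In \cite{SYY}, part (i) is stated for radial $f$ and $\tau>\frac{n-1}{np}$, and
part (iii) for $s\le n(1/p-\tau)$. As is observed there, these restrictions only
single out the cases of interest.

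(ii) Examples concerning the sharpness of condition \eqref{range} are given in
\cite[Proposition 4.3]{SYY} and, for $\tau=0$, in \cite{SS,SSV}. We do not revisit
them here.
\end{remark}

\subsection*{Consequences for Sobolev-Morrey spaces}

Let $m\in\N$, $1<p\le u<\infty$ and $\tau:=1/p-1/u$, so that $\beta=n/u-1/p$. We
recall why $W^m\cm^u_p(\rn)\hookrightarrow B^{1,\tau}_{p,\infty}(\rn)$. Since
$\widehat\varphi$ vanishes near the origin, we can write
$\varphi=\sum_{l=1}^n\partial_l\psi^l$ with $\psi^l\in\cs(\rn)$. Hence
\[
f_j=2^{-j}\sum_{l=1}^n\big(2^{jn}\psi^l(2^j\cdot)\big)*\partial_lf,\qquad j\in\N,
\]
while $f_0=\Phi*f$. Minkowski's inequality and the translation invariance of the
Morrey norm now give
\[
2^{kn\tau}\|f_j\|_{L^p(Q)}\ls\|f_j\|_{\cm^u_p(\rn)}\ls2^{-j}\|f\|_{W^1\cm^u_p(\rn)}
\]
for every $j\in\N_0$ and every dyadic cube $Q$ of side length $2^{-k}$. As $1>1/p$,
Theorems \ref{cont} and \ref{bounds} apply, and we recover the corollaries which
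conclude Section 4 of \cite{SYY}.

\begin{corollary}
Let $n\ge2$, $m\in\N$ and $1<p\le u<\infty$. Every radial $f\in W^m\cm^u_p(\rn)$ has a
representative which is continuous on $\rn\setminus\{0\}$. For $x\neq0$ it satisfies
\[
|f(x)|\le C\,\|f\|_{W^m\cm^u_p(\rn)}
\begin{cases}
|x|^{\frac1p-\frac nu}&\text{if }u<np,\\[1mm]
1+(-\log_2|x|)_+&\text{if }u=np,
\end{cases}
\]
with $C$ independent of $f$ and $x$.
\end{corollary}

\end{document}
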